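\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Complemented subspaces of Hardy spaces]{Continuum many complemented subspaces of $H^1$, BMO and Haar system Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

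\begin{abstract}
We prove that each of the spaces $H^1$, $\VMO$ and $\BMO$ has continuum many pairwise non-isomorphic complemented subspaces. In $H^1$, they can be found inside the independent sum of the finite-dimensional spaces $H^1_n$, and they already differ in their finite-dimensional structure. Moreover, let $X$ be a separable rearrangement-invariant space with upper Boyd index less than~$2$ and without disjoint $\ell^2$-sequences. Then the associated Hardy space $H_X$ has continuum many complemented subspaces none of which embeds into another. For $H_X=H^1$, these subspaces have no unconditional basis. Both families are ranges of one explicit idempotent matrix with zero diagonal, acting on sums of Rosenthal-type spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we construct large families of complemented subspaces of Hardy spaces. The factorization theorems of R.~Lechner and T.~Speckhofer~\cite{LS} for Haar system Hardy spaces~$Y$, and of K.~Konstantos and T.~Speckhofer~\cite{KS} for their independent sums~$Y_\omega$, show that in any decomposition of these spaces into two summands, one summand contains a complemented copy of the whole space. They say nothing about the other summand. Our aim is to show that there is a continuum of possibilities for it, which is the largest number that a separable space allows.

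For $L^p$, $1<p<\infty$, $p\ne2$, the search for complemented subspaces has a long history. In 1970, H.~P.~Rosenthal~\cite{Ro} found the space $X_p$, which is spanned by independent random variables. In 1975, G.~Schechtman~\cite{Sch} obtained infinitely many examples by taking tensor products. In 1981, J.~Bourgain, H.~P.~Rosenthal and G.~Schechtman~\cite{BRS} obtained $\aleph_1$ examples, the spaces~$R^p_\alpha$, by alternating disjoint and independent sums along the countable ordinals. G.~Ghawadrah~\cite{Gh} extended their theorem to reflexive Orlicz spaces.

Much less is known about the dyadic Hardy space $H^1$. P.~F.~X.~M\"uller and G.~Schechtman~\cite{MS} showed that the independent sum $H^1_\omega$ of the finite-dimensional spaces $H^1_n$ is a new complemented subspace of $H^1$, and M.~Rzeszut and M.~Wojciechowski~\cite{RW} met the same space on the bidisc. To our knowledge, only finitely many isomorphism types of infinite-dimensional complemented subspaces of $H^1$ appear in the literature; see also~\cite{Mu}. Very recently, K.~Konstantos, P.~Motakis and T.~Speckhofer~\cite{KMS} carried the construction of~\cite{BRS} over to rearrangement-invariant spaces and Hardy spaces. For spaces with the Fatou property and non-trivial Boyd indices, they proved a dichotomy: the construction yields either uncountably many isomorphism types or no new infinite-dimensional one. They also proved that it breaks down in $H^1$, where the resulting spaces are uncomplemented from the ordinal $\omega\cdot2$ on.

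We take a different route. Our first main result is the following:

\begin{thm}\label{thm:main-1}
Each of the spaces $H^1$, $\VMO$ and $\BMO$ has continuum many pairwise non-isomorphic complemented subspaces. Those of $H^1$ can be chosen inside $H^1_\omega$ and with pairwise non-isomorphic duals.
\end{thm}

By B.~Maurey's isomorphism~\cite{Ma}, this also applies to the classical real $H^1$ and $\BMO$ spaces on the circle. We distinguish the subspaces by the finite-dimensional operators which factor through them. This has no counterpart in $L^p$, whose non-Hilbertian complemented subspaces are all $\mathcal L_p$-spaces~\cite{LR}.

For a separable rearrangement-invariant space $X$ on $[0,1)$, let $H_X$ be the space of Haar series whose square function belongs to $X$. Our second main result gives a stronger form of non-isomorphism in a wide class of these spaces.

\begin{thm}\label{thm:main-2}
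Let $X$ be a separable rearrangement-invariant space with upper Boyd index $q_X<2$, and assume that no disjoint sequence in $X$ is equivalent to the unit vector basis of~$\ell^2$. Then $H_X$ has continuum many complemented subspaces none of which is isomorphic to a subspace of another. For $H_X=H^1$, none of these subspaces has an unconditional basis.
\end{thm}

The hypothesis holds for every $X$ with a lower $q$-estimate for some $q<2$, such as $L^1$, $L\log L$ and $L^p$, $1<p<2$. It also holds for the Lorentz spaces $L^{p,q}$ with $1<p<2$ and $1\le q<\infty$, $q\ne2$. If $X$ has non-trivial Boyd indices, then $H_X$ is a hyperplane of $X$, so the conclusion holds for $X$ itself. If $X$ is also reflexive, then $X^*$ has continuum many non-isomorphic complemented subspaces as well. We make no claim about spaces with $p_X\le2\le q_X$. We will prove Theorem~\ref{thm:main-1} in Theorem~\ref{thm:local}, and Theorem~\ref{thm:main-2} in Theorems~\ref{thm:incomparable} and~\ref{thm:no-basis}.

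Both proofs start from a scale of spaces $E_t$, $0\le t\le1$, which are uniformly complemented in $H^1$. For $s<t$, the formal identity $E_s\to E_t$ has a simple structure on subspaces of small dimension, but not on the whole space. W.~B.~Johnson and G.~Schechtman~\cite{JS} used one such operator between Rosenthal spaces to construct closed ideals in $\mathcal B(L^p)$, and they pointed out that their method gives no new complemented subspaces. We borrow this operator from them, together with the idea of choosing very sparse blocks of parameters. The additional step is a \emph{projection} all of whose matrix entries are multiples of the maps $E_s\to E_t$ with $s<t$ (Theorem~\ref{thm:projection}). It is an analytic version of a device from module theory, where J.~M.~Whitehead~\cite{Wh} built projective modules from idempotent ideals by means of direct limits.

Section~\ref{sec:prelim} collects notation and standard tools. In Section~\ref{sec:sums}, we realize the required sequence spaces inside $H^1_\omega$, and in Section~\ref{sec:projection}, we construct the projection. Sections~\ref{sec:HX} and~\ref{sec:basis} contain the proof of Theorem~\ref{thm:main-2}. Section~\ref{sec:local}, which does not depend on these two sections, contains the proof of Theorem~\ref{thm:main-1}.

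\section{Preliminaries}\label{sec:prelim}

In this section, we fix our notation and record three standard lemmas. Short proofs are included.

\subsection{Notation and basic definitions}
All Banach spaces are real. Let $\D$ be the set of dyadic intervals in $[0,1)$, let $\D_n$ consist of those of length $2^{-n}$, and let $(h_I)_{I\in\D}$ be the $L^\infty$-normalized Haar system. A \emph{Haar polynomial} is a finite sum $f=\sum_I f_Ih_I$, and its \emph{Haar support} is $\{I:f_I\ne0\}$. We put $Y_n=\spn\{h_I:|I|\ge2^{-n}\}$. For $K\in\D$, let $T_Kf$ be the copy of $f$ transported to $K$ by the increasing affine bijection $[0,1)\to K$ and extended by zero. The letter $\eps$, with or without indices, denotes independent random signs, and $\E$ denotes the corresponding expectation.

\subsection{Haar system Hardy spaces}
The square function of $f=\sum_If_Ih_I$ is $S(f)=(\sum_If_I^2\chi_I)^{1/2}$. Let $X$ be a separable rearrangement-invariant space on $[0,1)$ in the sense of~\cite{LT}. We put
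\[
H_X=\{f:S(f)\in X\},\qquad \|f\|_{H_X}=\|S(f)\|_X,
\]
and $H^r=H_{L^r}$. Up to equivalence of norms, these are the Haar system Hardy spaces of square function type from~\cite{LS,KS}. The Haar system is a $1$-unconditional basis of $H_X$, and $\|f\|_{H^1}\le\|f\|_{H_X}$. For $1<r<\infty$, the space $H^r$ is the mean-zero subspace of $L^r$ with an equivalent norm. The norm of dyadic $\BMO$ is given by
\[
\|f\|_{\BMO}^2=\sup_{I\in\D}\frac1{|I|}\sum_{J\subset I}f_J^2|J|,
\]
and $\VMO$ is the closure of the Haar polynomials in $\BMO$. We have $(H^1)^*\cong\BMO$, and Fefferman's inequality states that
\begin{equation}\label{eq:fefferman}
|\langle f,g\rangle|\le C_0\|f\|_{H^1}\|g\|_{\BMO}
\end{equation}
with an absolute constant $C_0$ (see \cite[Chapter~1]{Mu}). Note that
\begin{equation}\label{eq:compression}
\|T_Kf\|_{H^1}=|K|\|f\|_{H^1},\quad \|T_Kf\|_2=|K|^{1/2}\|f\|_2,\quad \|T_Kf\|_{\BMO}=\|f\|_{\BMO}.
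\end{equation}

We use the following facts from \cite[Sections~2.a and~2.b]{LT}, where $\phi^*$ denotes the decreasing rearrangement of $|\phi|$. If $\int_0^u\phi^*\le\int_0^u\psi^*$ for all $u$ and $\psi\in X$, then $\phi\in X$ and $\|\phi\|_X\le\|\psi\|_X$. If $r>q_X$, then $L^r\subset X$, and there is a constant $C$ such that $\|\phi(\lambda\,\cdot)\|_X\le C\lambda^{-1/r}\|\phi\|_X$ for all $\lambda\ge1$, with $\phi$ extended by zero beyond~$1$.

The first lemma is the usual stopping time argument for interpolation of martingale Hardy spaces.

\begin{lem}\label{lem:interpolation}
If $q_X<2$, then every operator $T$ which is bounded on $H^1$ and on $H^2$ is bounded on $H_X$.
\end{lem}
\begin{proof}
Assume that both norms of $T$ are at most $1$. Let $f$ be a Haar polynomial, and put $\phi=S(f)^*$ and $\psi(u)=\sum_{k\ge0}2^{k/2}\phi(2^ku)$. Then $\psi$ is non-increasing, $\psi\ge\phi$, and $\|\psi\|_X\le C\|\phi\|_X$ because $q_X<2$. Fix $0<u<1$, put $\lambda=\phi(u)$, and let $g$ be the sum of those terms $f_Ih_I$ for which $\sum_{J\supset I}f_J^2\le\lambda^2$. Then $S(g)\le\min(S(f),\lambda)$ and $S(f-g)\le S(f)\chi_{\{S(f)>\lambda\}}$. Hence,
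\[
\|f-g\|_{H^1}\le\int_0^u\phi\qquad\text{and}\qquad \|g\|_2^2\le u\phi(u)^2+\int_u^1\phi^2\le2u\,\psi(u)^2.
\]
It follows that $\int_0^uS(Tf)^*\le\|T(f-g)\|_{H^1}+\sqrt u\,\|Tg\|_2\le3\int_0^u\psi$. Thus, $\|Tf\|_{H_X}\le3C\|f\|_{H_X}$.
\end{proof}

We call a Banach space \emph{$\ell^2$-saturated} if each of its closed infinite-dimensional subspaces contains a copy of $\ell^2$. The next lemma is the Kadec--Pe{\l}czy\'nski argument~\cite{KP}.

\begin{lem}\label{lem:KP}
Assume that no disjoint sequence in $X$ is equivalent to the unit vector basis of $\ell^2$. Then the norms of $H_X$ and $H^1$ are equivalent on every $\ell^2$-saturated closed subspace of $H_X$.
\end{lem}
\begin{proof}
Otherwise, the subspace contains a normalized sequence $(f_k)$ with $S(f_k)\to0$ in measure. The norm of $X$ is order continuous, so after passing to a subsequence, there are disjoint sets $B_k$ with $\|S(f_k)\chi_{[0,1)\setminus B_k}\|_X\le4^{-k}$. We regard $H_X$ as a subspace of $X(\ell^2)$. By the small perturbation principle, $(f_k)$ is equivalent to the disjoint sequence $(S(f_k)\chi_{B_k})$ in $X$. Its closed span contains $\ell^2$, so one of its block sequences is equivalent to the unit vector basis of $\ell^2$. This block sequence is disjoint, a contradiction.
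\end{proof}

\subsection{Operators and factorization}
An operator $u\colon F\to F'$ \emph{factors through the space $Y$ with constant $K$} if $u=AB$ for operators $B\colon F\to Y$ and $A\colon Y\to F'$ with $\|A\|\|B\|\le K$.

\begin{rem}\label{rem:local-reflexivity}
If $F$ and $F'$ are finite-dimensional and $u$ factors through $Y^{**}$ with constant $K$, then $u$ factors through $Y$ with constant $2K$. Indeed, the principle of local reflexivity~\cite{LR}, applied to $Y^*$, allows us to replace $A$ by a weak* continuous operator. Applied to $Y$, it then allows us to replace $B$ by an operator into $Y$.
\end{rem}

In an $\ell^1$-sum indexed by a countable set, we write $\pi_\Theta$ for the projection onto the summands with indices in $\Theta$.

\begin{lem}\label{lem:reflexive}
Let $B$ be a bounded operator from a reflexive space $W$ into a countable $\ell^1$-sum of Banach spaces. Then for every $\eta>0$, there is a finite set $\Theta$ with $\|(I-\pi_\Theta)B\|\le\eta$.
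\end{lem}
\begin{proof}
Otherwise, there are disjoint finite sets $\Theta_k$, unit vectors $x_k\in W$ and norm-one functionals $\xi_k$ supported on $\Theta_k$ with $\langle\xi_k,Bx_k\rangle>\eta$. Then $x\mapsto(\langle\xi_k,Bx\rangle)_k$ is a non-compact operator from $W$ to $\ell^1$. This contradicts the Schur property of $\ell^1$.
\end{proof}

\section{Independent sums of sequence spaces}\label{sec:sums}

In this section, we describe the sequence spaces used later and embed them complementably into $H^1$. The embedding follows the construction of M\"uller and Schechtman~\cite{MS}.

Put $\kappa_n=n(n+1)/2$ and
\[
J_nf=\sum_{K\in\D_{\kappa_n}}T_Kf,\qquad f\in Y_n.
\]
The Haar support of $J_nf$ lies in the levels $\kappa_n,\dots,\kappa_{n+1}-1$, and $S(J_nf)$ has the same distribution as $S(f)$. The spaces $J_nY_n$ are independent copies of the spaces $Y_n$. Their closed span in $H^1$ is denoted by $H^1_\omega$. It is the space $Y_\omega$ of~\cite{KS} for $Y=H^1$.

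\begin{lem}\label{lem:bmo}
For every finitely non-zero sequence $f_n\in Y_n$, we have
\[
\Bigl\|\sum_nJ_nf_n\Bigr\|_{\BMO}^2\le\max_n\|f_n\|_{\BMO}^2+\sum_n\|f_n\|_2^2.
\]
\end{lem}
\begin{proof}
Let $I\in\D_l$ with $\kappa_k\le l<\kappa_{k+1}$, and consider the sum over $J\subset I$ in the definition of the $\BMO$ norm. The terms with $n<k$ contribute nothing. The term $n=k$ contributes at most $|I|\|f_k\|_{\BMO}^2$, since $I$ lies in one interval of $\D_{\kappa_k}$. A term with $n>k$ contributes $|I|\|f_n\|_2^2$, since $I$ is a union of intervals of $\D_{\kappa_n}$.
\end{proof}

By a \emph{sequence space} on a countable set $\Gamma$, we mean the completion $E$ of $c_{00}(\Gamma)$ under a norm for which the unit vectors $e_\gamma$ are $1$-unconditional and $\|x\|_E\le\|x\|_2$. We denote the closure of $c_{00}(\Gamma)$ in $E^*$ by $E_*$.

\begin{dfn}
Let $C\ge1$. A sequence space $E$ is \emph{$C$-represented} by an orthonormal system $(g_\gamma)_{\gamma\in\Gamma}$ of Haar polynomials with disjoint Haar supports if
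\[
\Bigl\|\sum_\gamma x_\gamma g_\gamma\Bigr\|_{H^1}\le\|x\|_E\quad\text{and}\quad\Bigl\|\sum_\gamma\xi_\gamma g_\gamma\Bigr\|_{\BMO}\le C\|\xi\|_{E^*},\qquad x,\xi\in c_{00}(\Gamma).
\]
\end{dfn}

\begin{rem}\label{rem:complemented}
In this situation, put $\Phi x=\sum_\gamma x_\gamma g_\gamma$ and $\Psi f=(\langle f,g_\gamma\rangle)_\gamma$. By~\eqref{eq:fefferman}, we have $\|\Psi f\|_E\le CC_0\|f\|_{H^1}$ and $\|\Psi f\|_{E^*}\le C_0\|f\|_{\BMO}$. Moreover, $\Psi\Phi=I$, and $\Psi$ maps Haar polynomials into $c_{00}(\Gamma)$. Hence, $\Phi$ embeds $E$ complementably into $H^1$ and $E_*$ complementably into $\VMO$.
\end{rem}

\begin{dfn}\label{dfn:independent-sum}
Let $E_k$ be countably many sequence spaces on disjoint finite sets $\Gamma_k$, and let $0<w_k\le1$. Their \emph{independent sum with weights $w_k$} is the sequence space $E$ on $\bigcup_k\Gamma_k$ with norm
\[
\|x\|_E=\inf\Bigl\{\sum_kw_k\|y_k\|_{E_k}+\|z\|_2:x=y+z\Bigr\},
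\]
where $y_k$ is the restriction of $y$ to $\Gamma_k$. If each $E_k$ equals $\mathbb R$, we denote this space by $E(w)$.
\end{dfn}

The spaces $E(w)$ are the analogues for $p=1$ of Rosenthal's spaces~\cite{Ro}. The dual norm of an independent sum is
\begin{equation}\label{eq:dual}
\|\xi\|_{E^*}=\max\Bigl(\sup_k\frac{\|\xi_k\|_{E_k^*}}{w_k},\ \|\xi\|_2\Bigr).
\end{equation}
By the Cauchy--Schwarz inequality, we also have
\begin{equation}\label{eq:ell1}
\|x\|_E=\sum_kw_k\|x_k\|_{E_k}\qquad\text{if }\sum_kw_k^2\le1.
\end{equation}

\begin{pro}\label{pro:representation}
If each $E_k$ is $C$-represented, then their independent sum is $2C$-represented by a system in $H^1_\omega$. In particular, $E(w)$ is $2$-represented, and the system can be chosen so that $\|g_\gamma\|_{H^r}^r\le w_\gamma^{2-r}$ for $1\le r\le2$.
\end{pro}
\begin{proof}
Let $(g^k_\gamma)_{\gamma\in\Gamma_k}$ represent $E_k$. Choose dyadic intervals $K_k$ with $w_k^2/2<|K_k|\le w_k^2$, and distinct integers $n_k$ with $T_{K_k}g^k_\gamma\in Y_{n_k}$ for all $\gamma\in\Gamma_k$. Put
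\[
g_\gamma=|K_k|^{-1/2}J_{n_k}T_{K_k}g^k_\gamma,\qquad\gamma\in\Gamma_k.
\]
These functions are orthonormal and have disjoint Haar supports. By~\eqref{eq:compression}, we have $\|\sum y_\gamma g_\gamma\|_{H^1}\le\sum_kw_k\|y_k\|_{E_k}$, and clearly $\|\sum z_\gamma g_\gamma\|_{H^1}\le\|z\|_2$. By Lemma~\ref{lem:bmo} and~\eqref{eq:dual},
\[
\Bigl\|\sum_\gamma\xi_\gamma g_\gamma\Bigr\|_{\BMO}^2\le\sup_k\frac{2C^2\|\xi_k\|_{E_k^*}^2}{w_k^2}+\|\xi\|_2^2\le4C^2\|\xi\|_{E^*}^2.
\]
Finally, $\mathbb R$ is $1$-represented by $h_{[0,1)}$, and this choice gives $\|g_\gamma\|_{H^r}^r=|K_\gamma|^{1-r/2}$.
\end{proof}

\section{The projection associated with a scale}\label{sec:projection}

In this section, we construct the projection on which both main results are based.

\begin{dfn}
A \emph{scale} is a family of sequence spaces $E_{t,k}$, $t\in[0,1]$, $k\in\N_0$, on the same set $\Gamma$, whose norms are non-increasing in $t$ and in $k$ and satisfy $\|x\|_{t,k}\le2\|x\|_{t,k+1}$.
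\end{dfn}

Let $\Sigma$ be the set of finite sequences of positive integers, including the empty sequence~$\varnothing$. We write $|\sigma|$ for the \emph{sum} of the entries of $\sigma$, and $\sigma i$ or $(\sigma,i)$ for the sequence obtained by appending $i$. Define $t\colon\Sigma\to[0,1)$ by
\begin{equation}\label{eq:time}
t(\varnothing)=0,\qquad t(\sigma i)=t(\sigma)+2^{-|\sigma i|}.
\end{equation}
Since $\frac12+\frac14<1$, we have
\begin{equation}\label{eq:order}
t(\sigma,i+1,1)<t(\sigma i)\qquad\text{and}\qquad|(\sigma,i+1,1)|=|\sigma i|+2.
\end{equation}
Given a scale, we put
\[
E_\sigma=E_{t(\sigma),|\sigma|},\qquad Z=\Bigl(\sum_{\sigma\in\Sigma}E_\sigma\Bigr)_{\ell^1},\qquad Z_*=\Bigl(\sum_{\sigma\in\Sigma}(E_\sigma)_*\Bigr)_{c_0},
\]
and we let $\iota\colon E_{0,0}\to Z$ be the inclusion of the summand $\sigma=\varnothing$. With $c_i=2^{5-i}$, we define
\begin{equation}\label{eq:U}
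(Ux)_\varnothing=0,\qquad(Ux)_{\sigma i}=c_ix_\sigma.
\end{equation}
Then $\|U\|\le\sum_ic_i=32$ on $Z$. Every non-zero entry of $U$ is a multiple of a formal identity which \emph{strictly} increases the parameter $t$. Nevertheless, there is a non-trivial projection which factors through $U$.

\begin{thm}\label{thm:projection}
For every scale, there is a projection $P$ on $Z$ with the following properties:
\begin{enumerate}[(i)]
\item $P=RU$ for an operator $R$ on $Z$ with $\|R\|\le34$. In particular, $\|P\|\le1088$.
\item There is an operator $Q\colon Z\to E_{1,0}$ with $\|Q\|\le1$ such that $QP\iota$ is the formal identity from $E_{0,0}$ to $E_{1,0}$.
\item The matrix of $P$ also defines a bounded operator on $\ell^2(\Sigma\times\Gamma)$.
\item $P^*$ leaves $Z_*$ invariant.
\end{enumerate}
\end{thm}
\begin{proof}
Define
\[
(Vx)_\varnothing=0,\qquad(Vx)_{\sigma i}=\tfrac18\,x_{(\sigma,i+1,1)}.
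\]
By~\eqref{eq:order}, the formal identity from $E_{(\sigma,i+1,1)}$ to $E_{\sigma i}$ has norm at most $4$. The map $\sigma i\mapsto(\sigma,i+1,1)$ is injective, so $\|V\|\le\frac12$. Moreover,
\[
(VU^2x)_{\sigma i}=\tfrac18\,c_1c_{i+1}x_\sigma=c_ix_\sigma,
\]
which means that $VU^2=U$. Put $L=I-(I-V)^{-1}VU$. Then
\[
L(I-U)=I-U-(I-V)^{-1}(VU-U)=I.
\]
Hence, $(I-U)L$ is a projection, and so is
\begin{equation}\label{eq:P}
P=I-(I-U)L=\bigl(I+(I-U)(I-V)^{-1}V\bigr)U.
\end{equation}
Since $\|I-U\|\le33$ and $\|(I-V)^{-1}V\|\le1$, this proves (i).

Let $1^n$ be the sequence consisting of $n$ ones, and put $Qx=\sum_{n\ge0}16^{-n}x_{1^n}$. The formal identity from $E_{1^n}$ to $E_{1,0}$ has norm at most $2^n$, so $\|Q\|\le1$. Since $c_1=16$, we have $QU=Q$. Thus, $QP=Q$ by~\eqref{eq:P}, and (ii) follows.

On $\ell^2(\Sigma\times\Gamma)$, we have $\|U\|\le32$ and $\|V\|\le\frac18$, which gives (iii). Finally, $U^*$ and $V^*$ map finitely supported functionals to finitely supported functionals, which gives (iv).
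\end{proof}

\section{Incomparable complemented subspaces of $H_X$}\label{sec:HX}

In this section, we apply Theorem~\ref{thm:projection} to a scale of spaces $E(w)$. The resulting subspaces will be distinguished by the reflexive spaces which they contain.

\subsection{The scale and its reflexive subspaces}
Put $m_0=2$, and define recursively, for $j\in\N$,
\[
D_j=\sum_{k<j}|\Gamma_k|,\qquad\delta_j=m_{j-1}^{-j},\qquad\nu_j=j^2(D_j+4)^2,\qquad m_j=\delta_j^{-2\nu_j},
\]
and $\Gamma_j=\{j\}\times\{1,\dots,m_j\}\times\{0,\dots,\nu_j\}$, where $D_1=0$. For $0\le t\le1$, we define weights by
\[
w^t_{(j,u,0)}=1,\qquad w^t_{(j,u,l)}=\delta_j^{\,l-1+t}\quad(1\le l\le\nu_j).
\]
For an infinite set $M\subset\N$, let $E^M_t$ be the space $E(w^t)$ on $\Gamma_M=\bigcup_{j\in M}\Gamma_j$, and let $(g^t_\gamma)$ be the system which represents it according to Proposition~\ref{pro:representation}. We omit the superscript $M$ when no confusion can arise. On vectors supported on the coordinates with $l=0$, the norm of $E_t$ is the $\ell^2$ norm.

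Let $W_M$ be the closed span in $E^M_0$ of the vectors
\[
v_{j,u}=\sum_{l=0}^{\nu_j}e_{(j,u,l)},\qquad j\in M,\ 1\le u\le m_j.
\]

\begin{lem}\label{lem:W}
The following hold:
\begin{enumerate}[(i)]
\item $\|x\|_{E_0}\le2\|x\|_{E_1}$ for all $x\in W_M$.
\item $\|v_{j,u}\|_{E_0}\le3$, and $\|\sum_{u=1}^{m_j}\pm v_{j,u}\|_{E_0}\ge\sqrt{m_j\nu_j}$ for every choice of signs.
\item For $1\le r<2$ and $x\in W_M$, we have $\|\sum_\gamma x_\gamma g^0_\gamma\|_{H^r}\le C_r\|x\|_{E_0}$.
\item $W_M$ is reflexive, $\ell^2$-saturated and not isomorphic to a Hilbert space.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x=\sum\beta_{j,u}v_{j,u}$ be a finite sum.

(i) The part of $x$ with $l=0$ has norm $\|\beta\|_2$ in both $E_0$ and $E_1$. Since $w^0_{(j,u,l+1)}=w^1_{(j,u,l)}$, the $E_0$-norm of the part with $l\ge1$ equals the $E_1$-norm of the part with $l<\nu_j$. Each of these two norms is at most $\|x\|_{E_1}$.

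(ii) We have $\|v_{j,u}\|_{E_0}\le\sum_lw^0_{(j,u,l)}\le3$. All weights $w^0$ on $\Gamma_j$ are at least $m_j^{-1/2}$. By~\eqref{eq:dual}, every sequence on $\Gamma_j$ of constant modulus $|\Gamma_j|^{-1/2}$ has dual norm $1$. Testing against such a sequence gives the lower bound $|\Gamma_j|^{1/2}\ge\sqrt{m_j\nu_j}$.

(iii) Let $\|x\|_{E_0}=1$, so that $\|\beta\|_2\le1$. Let $z$ be the restriction of $x$ to $\{\gamma:|x_\gamma|\le w^0_\gamma\}$, and put $y=x-z$. Testing $x$ against $z/\max(1,\|z\|_2)$, which has dual norm at most $1$, gives $\|z\|_2\le1$. Hence, $\|\sum z_\gamma g^0_\gamma\|_{H^r}\le1$. For fixed $(j,u)$, the weights $w^0_{(j,u,l)}$ which are smaller than $|\beta_{j,u}|$ are distinct powers of $\delta_j\le\frac12$. Since $r\le2$ and the Haar supports are disjoint, Proposition~\ref{pro:representation} yields
\[
\Bigl\|\sum_\gamma y_\gamma g^0_\gamma\Bigr\|_{H^r}^r\le\sum_\gamma(w^0_\gamma)^{2-r}|y_\gamma|^r\le\frac1{1-2^{r-2}}\sum_{j,u}\beta_{j,u}^2\le\frac1{1-2^{r-2}}.
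\]

(iv) By (iii) and Remark~\ref{rem:complemented}, $W_M$ embeds into $L^r$ for every $1<r<2$. Hence, it is reflexive and has type $r$ for every $r<2$. By D.~Aldous' theorem~\cite{Al}, every closed infinite-dimensional subspace of $L^1$ contains $\ell^p$ for some $1\le p\le2$. Inside $W_M$, the type forces $p=2$. Finally, (ii) shows that $W_M$ does not have type~$2$.
\end{proof}

The next lemma says that the formal identities of our scale cannot preserve the vectors in Lemma~\ref{lem:W}~(ii) if the block $j$ is missing.

\begin{lem}\label{lem:type}
Let $0\le s<t\le1$, and let $j\notin M$ satisfy $j(t-s)\ge1$. Then for all $x_1,\dots,x_{m_j}$ in the unit ball of $E^M_s$, we have
\[
\E\Bigl\|\sum_{u=1}^{m_j}\eps_ux_u\Bigr\|_{E^M_t}\le(D_j+4)\sqrt{m_j}.
\]
\end{lem}
\begin{proof}
We may assume that the vectors are finitely supported. Write $x_u=x_u'+x_u''$, where $x_u'$ is supported on the blocks $\Gamma_k$ with $k<j$ and $x_u''$ on those with $k>j$. The vectors $x_u'$ live on at most $D_j$ coordinates. Estimating each coordinate separately, we get $\E\|\sum\eps_ux_u'\|_{E_t}\le D_j\sqrt{m_j}$.

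Next, write $x_u''=y_u+z_u$ with $\sum_\gamma w^s_\gamma|y_u(\gamma)|+\|z_u\|_2\le2$, where $y_u$ is supported on the blocks $k>j$. Moving the coordinates with $l=0$ from $y_u$ to $z_u$ does not increase this sum, so we may assume that $y_u$ vanishes there. For $k>j$, we have $\delta_k^{t-s}\le1/m_{k-1}\le1/m_j$. Hence, $\|y_u\|_{E_t}\le2/m_j$, and
\[
\E\Bigl\|\sum_u\eps_ux_u''\Bigr\|_{E_t}\le2+\Bigl(\sum_u\|z_u\|_2^2\Bigr)^{1/2}\le4\sqrt{m_j}.\qedhere
\]
\end{proof}

\subsection{The complemented subspaces}
The norms $\|x\|_{t,k}=2^{-k-1}\|x\|_{E^M_t}$ form a scale. Let $Z_M$ and $P_M$ be the associated space and projection from Section~\ref{sec:projection}.

\begin{pro}\label{pro:no-embedding}
If $M'\setminus M$ is infinite, then $W_{M'}$ does not embed into $P_MZ_M$.
\end{pro}
\begin{proof}
Suppose that $B\colon W_{M'}\to P_MZ_M$ is an isomorphic embedding. Since $B=P_MB=RUB$, the operator $UB$ is bounded below. By Lemma~\ref{lem:reflexive}, so is $\pi_\Theta UB$ for some finite set $\Theta\subset\Sigma$. In view of~\eqref{eq:U}, there is a constant $C$ with
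\[
\|x\|_{W_{M'}}\le C\sum_{\sigma i\in\Theta}\|(Bx)_\sigma\|_{E^M_{t(\sigma i)}},\qquad x\in W_{M'}.
\]
Each of the finitely many maps $x\mapsto(Bx)_\sigma$ is bounded into $E^M_{t(\sigma)}$, and $t(\sigma)<t(\sigma i)$. Insert $x=\sum_u\eps_uv_{j,u}$ and take expectations. By Lemma~\ref{lem:W}~(ii) and Lemma~\ref{lem:type}, for all sufficiently large $j\in M'\setminus M$,
\[
\sqrt{m_j\nu_j}\le C'(D_j+4)\sqrt{m_j},
\]
where $C'$ does not depend on $j$. This means that $j\le C'$, a contradiction.
\end{proof}

We now transfer $P_M$ to $H_X$. There are $2^{n-1}$ sequences $\sigma$ with $|\sigma|=n\ge1$, so $\sum_\sigma4^{-|\sigma|-1}<1$. Hence, we can choose disjoint dyadic intervals $I_\sigma$ of length $4^{-|\sigma|-1}$ by placing them side by side in order of non-increasing length. Then
\[
\|x\|_{Z_M}=\sum_\sigma|I_\sigma|^{1/2}\|x_\sigma\|_{E_{t(\sigma)}}\le\|x\|_2.
\]
The $\BMO$ norm of a sum of Haar polynomials supported on disjoint dyadic intervals is the maximum of their $\BMO$ norms. Together with~\eqref{eq:compression}, this shows that $Z_M$ is $2$-represented by the system
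\[
g_{\sigma,\gamma}=|I_\sigma|^{-1/2}T_{I_\sigma}g^{t(\sigma)}_\gamma,\qquad(\sigma,\gamma)\in\Sigma\times\Gamma_M.
\]
Let $\Phi$ and $\Psi$ be the corresponding operators from Remark~\ref{rem:complemented}, and put $\Pi_M=\Phi P_M\Psi$. This is a bounded projection on $H^1$ whose range is isomorphic to $P_MZ_M$. By Theorem~\ref{thm:projection}~(iii), it is also bounded on $H^2$.

\begin{thm}\label{thm:incomparable}
Let $X$ be as in Theorem~\ref{thm:main-2}. For every infinite set $M\subset\N$, the operator $\Pi_M$ is a bounded projection on $H_X$, and $\Pi_M(H_X)$ contains a copy of $W_M$. If $M'\setminus M$ is infinite, then $\Pi_{M'}(H_X)$ is not isomorphic to a subspace of $\Pi_M(H_X)$.
\end{thm}
\begin{proof}
The projection is bounded by Lemma~\ref{lem:interpolation}. Fix $q_X<r<2$. For $x\in W_M$, Lemma~\ref{lem:W}~(iii) gives
\[
\|\Pi_M\Phi\iota x\|_{H_X}\le C\|\Phi\iota x\|_{H^r}\le C'\|x\|_{E_0}.
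\]
Conversely, $\Psi\Pi_M\Phi\iota x=P_M\iota x$. Thus, Lemma~\ref{lem:W}~(i) and Theorem~\ref{thm:projection}~(ii) give
\[
\|x\|_{E_0}\le4\|QP_M\iota x\|_{1,0}\le C''\|\Pi_M\Phi\iota x\|_{H^1}\le C''\|\Pi_M\Phi\iota x\|_{H_X}.
\]
Hence, $W_M$ embeds into $\Pi_M(H_X)$.

Now suppose that $\Pi_{M'}(H_X)$ embeds into $\Pi_M(H_X)$. Then $\Pi_M(H_X)$ contains a copy of $W_{M'}$. By Lemma~\ref{lem:W}~(iv) and Lemma~\ref{lem:KP}, the norms of $H_X$ and $H^1$ are equivalent on this copy. Thus, $W_{M'}$ embeds into $\Pi_M(H^1)\cong P_MZ_M$, and $M'\setminus M$ is finite by Proposition~\ref{pro:no-embedding}.
\end{proof}

Letting $M$ run through an almost disjoint family of infinite sets of cardinality $2^{\aleph_0}$, we obtain the first statement of Theorem~\ref{thm:main-2}.

\section{Absence of unconditional bases}\label{sec:basis}

In this section, we complete the proof of Theorem~\ref{thm:main-2}. We keep the notation of Section~\ref{sec:HX}.

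\begin{thm}\label{thm:no-basis}
For every infinite set $M\subset\N$, the space $\Pi_M(H^1)$ has no unconditional basis.
\end{thm}
\begin{proof}
Put $Y=P_MZ_M\cong\Pi_M(H^1)$. Suppose that $(y_n)$ is a normalized unconditional basis of $Y$ with coordinate functionals $(y_n^*)$. For a finite set $\Theta\subset\Sigma$, define
\[
T_\Theta=P_MR\pi_\Theta U|_Y\colon Y\to Y,\qquad N(\Theta)=\{n:|\langle y_n^*,T_\Theta y_n\rangle|\ge\tfrac12\}.
\]
Note that $I_Y-T_\Theta=P_MR(I-\pi_\Theta)U|_Y$.

\medskip\noindent\textit{Step 1.} We show that $(y_n)_{n\in N(\Theta)}$ spans a space isomorphic to a Hilbert space. Let $s<t$ and $\eta>0$. The weights $w^s_\gamma$ are bounded below on the set where $w^t_\gamma>\eta w^s_\gamma$, because $\delta_j\to0$. By~\eqref{eq:dual}, there is a constant $C$ with
\begin{equation}\label{eq:gap-dual}
\|\xi\|_{E_s^*}\le\eta\|\xi\|_{E_t^*}+C\|\xi\|_2,\qquad\xi\in E_t^*.
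\end{equation}
For $y^*\in Y^*$, put $\xi=y^*\circ P_MR\in Z_M^*$ and $Ay^*=(\xi_\sigma)_{\sigma\in\Theta}$. Then $A$ is a bounded operator from $Y^*$ to $\ell^2(\Theta\times\Gamma_M)$, and
\[
\langle y^*,T_\Theta y\rangle=\sum_{\sigma i\in\Theta}c_i\langle\xi_{\sigma i},y_\sigma\rangle,\qquad y\in Y.
\]
Apply~\eqref{eq:gap-dual} to each term, with $s=t(\sigma)$ and $t=t(\sigma i)$. For every $\eta>0$, we obtain a constant $C_\eta$ with $\|T_\Theta^*y^*\|\le\eta\|y^*\|+C_\eta\|Ay^*\|_2$. Since $(y_n^*)$ is bounded, there is $c>0$ such that $\|Ay_n^*\|_2\ge c$ for all $n\in N(\Theta)$. For finitely supported scalars $(\beta_n)_{n\in N(\Theta)}$, unconditionality now gives
\[
c^2\sum_n\beta_n^2\le\E\Bigl\|A\sum_n\eps_n\beta_ny_n^*\Bigr\|_2^2\le C'\Bigl\|\sum_n\beta_ny_n^*\Bigr\|^2.
\]
By duality, $\|\sum\beta_ny_n\|\le C''\|\beta\|_2$. The reverse estimate holds because $H^1\subset L^1(\ell^2)$ has cotype~$2$.

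\medskip\noindent\textit{Step 2.} Let $(\Theta_k)$ be finite sets increasing to $\Sigma$. By Theorem~\ref{thm:incomparable} and Lemma~\ref{lem:W}~(iv), $Y$ contains a reflexive subspace $W$ which is not isomorphic to a Hilbert space. By Step~1, the basis projection onto the coordinates in $\{1,\dots,k\}\cup N(\Theta_k)$ is not bounded below on $W$, for any $k$. Hence, after passing to a subsequence of $(\Theta_k)$ and perturbing unit vectors of $W$, we obtain a normalized block sequence $(v_k)$ of $(y_n)$ which spans a reflexive space, and such that the support of $v_k$ is disjoint from $N(\Theta_k)$.

On the support of $v_k$, the diagonal entries of $I_Y-T_{\Theta_k}$ have modulus at least $\frac12$. The diagonal of a finite matrix is the average of its conjugates by sign changes. Thus, we can change the signs of the coordinates of $v_k$ to obtain a vector $v_k'$ with
\[
\|(I_Y-T_{\Theta_k})v_k'\|\ge c',
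\]
where $c'>0$ depends only on the unconditional constant. The sequence $(v_k')$ is equivalent to $(v_k)$, so it spans a reflexive space. By Lemma~\ref{lem:reflexive}, we have $\|(I-\pi_{\Theta_k})Uv_k'\|\to0$, a contradiction.
\end{proof}

\section{Complemented subspaces with different local structure}\label{sec:local}

In this section, we prove Theorem~\ref{thm:main-1}. Reflexive subspaces are of no use here, since $\BMO$ contains every separable Banach space. Instead, we work with iterated independent sums of finite-dimensional spaces, and we use the second parameter of the scale.

\subsection{A trace inequality}
Fix $\theta\in\N$ and $0<\delta\le\frac12$, put $n=\theta^4$, and let $N\ge\theta^4\delta^{-2}$ be an integer. We define a scale $(F_{t,k})$ on $\{1,\dots,n\}\times\{1,\dots,N\}$. The space $F_{t,k}$ is the independent sum, with constant weights $2^{-k}\theta^{-1}$, of $n$ copies of the $N$-dimensional space $E(w)$ with constant weights $w=\delta^t/\theta$. We call these copies the \emph{rows}. By Proposition~\ref{pro:representation}, each $F_{t,k}$ is $4$-represented. Since all $F_{t,k}$ have the same underlying vector space, operators from $F_{0,0}$ to $F_{1,0}$ have a trace.

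Write $\eps=\sum_p\eps_pe_p$ for a random sign vector, and let $\eps^{(i)}$ be its restriction to the $i$th row. Then
\begin{equation}\label{eq:test}
\|\eps\|_{0,0}\le\sqrt{nN},\qquad\|\eps^{(i)}\|_{0,0}\le\frac{\sqrt N}\theta,\qquad\|e_p\|_{0,0}\le\frac1{\theta^2}.
\end{equation}
By~\eqref{eq:dual}, the norm of $F_{1,0}^*$ is
\begin{equation}\label{eq:star}
\|\beta\|_*=\max\Bigl(\frac{\theta^2}\delta\|\beta\|_\infty,\ \theta\max_i\|\beta^{(i)}\|_2,\ \|\beta\|_2\Bigr).
\end{equation}
In particular, every operator $T\colon F_{0,0}\to F_{1,0}$ satisfies
\begin{equation}\label{eq:trivial-trace}
|\tr T|\le nN\|T\|/\delta.
\end{equation}

We call a Banach space \emph{elementary} if it is isometric to an independent sum of finitely many finite-dimensional Euclidean spaces. The formal identity $F_{0,0}\to F_{1,0}$ has trace $nN$, so the next lemma shows that it does not factor well through $\ell^1$-sums of such spaces.

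\begin{lem}\label{lem:trace}
Let $L$ be a countable $\ell^1$-sum of elementary spaces. For all operators $B\colon F_{0,0}\to L$ and $A\colon L\to F_{1,0}$, we have
\[
|\tr(AB)|\le\frac{7nN}\theta\|A\|\|B\|.
\]
\end{lem}
\begin{proof}
Let $\|A\|\le1$. In view of~\eqref{eq:test} and $n=\theta^4$, it suffices to prove that
\begin{equation}\label{eq:three-terms}
|\tr(AB)|\le\theta\sqrt N\,\E\|B\eps\|+2\theta\sum_p\|Be_p\|+4\sqrt N\sum_{i=1}^n\E\|B\eps^{(i)}\|.
\end{equation}
The trace and the right-hand side are additive over the summands of $L$, so we may assume that $L$ is elementary. Let $(w_a)$ be its weights, and write $x^a$ for the $a$th Euclidean component of a vector $x$. Then $\|x\|_L$ is the norm of $(\|x^a\|_2)_a$ in $E(w)$, and $\|\xi\|_{L^*}=\max(\max_a\|\xi^a\|_2/w_a,\|\xi\|_2)$.

Put $x_p=Be_p$ and $\xi_p=A^*e_p$, so that $\tr(AB)=\sum_p\langle\xi_p,x_p\rangle$. For every index set $H$, we have $\|\sum_{p\in H}\eps_p\xi_p\|_{L^*}\le\|\chi_H\|_*$. Averaging over the signs gives
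\begin{equation}\label{eq:averages}
\sum_{p\in H}\|\xi_p\|_2^2\le\|\chi_H\|_*^2\qquad\text{and}\qquad\sum_{p\in H}\|\xi_p^a\|_2^2\le w_a^2\|\chi_H\|_*^2.
\end{equation}
Moreover, \eqref{eq:star} and the choice of $N$ imply that
\begin{equation}\label{eq:indicator}
\|\chi_H\|_*^2\le\max\bigl(N,\ \theta^2\max_i|H^{(i)}|,\ |H|\bigr),
\end{equation}
where $H^{(i)}$ is the part of $H$ in the $i$th row.

\medskip\noindent\textit{Step 1.} Let $H=\{p:\|\xi_p\|_2>2\}$. By~\eqref{eq:averages} and~\eqref{eq:indicator}, we have $4|H|\le\max(\theta^2N,|H|)$. Hence, $|H|\le\theta^2N$ and $\|\chi_H\|_*\le\theta\sqrt N$. Therefore,
\[
\Bigl|\sum_{p\in H}\langle\xi_p,x_p\rangle\Bigr|=|\E\langle A^*(\eps\chi_H),B\eps\rangle|\le\theta\sqrt N\,\E\|B\eps\|.
\]

\medskip\noindent\textit{Step 2.} For $p\notin H$, write $\xi_p=\xi_p'+\zeta_p$, where $\zeta_p$ consists of the components $\xi_p^a$ with $\|\xi_p^a\|_2>2\theta w_a$. Then $\|\xi_p'\|_{L^*}\le2\theta$. Thus, $\sum_{p\notin H}|\langle\xi_p',x_p\rangle|$ is bounded by the second term in~\eqref{eq:three-terms}.

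\medskip\noindent\textit{Step 3.} Put $\zeta_p=0$ for $p\in H$, and fix a row $i$. With all sums over $p$ restricted to this row, define
\[
\rho(a)=\Bigl(\sum_p\|\zeta_p^a\|_2^2\Bigr)^{1/2},\qquad s(a)=\Bigl(\sum_p\|x_p^a\|_2^2\Bigr)^{1/2}.
\]
Let $H_a$ be the set of those $p$ in the row for which $\zeta_p^a\ne0$. By~\eqref{eq:averages} and~\eqref{eq:indicator},
\[
4\theta^2|H_a|\le\rho(a)^2/w_a^2\le\max(N,\theta^2|H_a|).
\]
So the maximum equals $N$, and $\rho(a)\le w_a\sqrt N$. Also, $\sum_a\rho(a)^2=\sum_p\|\zeta_p\|_2^2\le4N$. Thus, $\|\rho\|_{E(w)^*}\le2\sqrt N$. Khintchine's inequality in Euclidean space gives $s(a)\le2\,\E\|(B\eps^{(i)})^a\|_2$, so $\|s\|_{E(w)}\le2\,\E\|B\eps^{(i)}\|$. By the Cauchy--Schwarz inequality,
\[
\Bigl|\sum_p\langle\zeta_p,x_p\rangle\Bigr|\le\sum_a\rho(a)s(a)\le4\sqrt N\,\E\|B\eps^{(i)}\|.
\]
Summing over $i$ and adding the three steps proves~\eqref{eq:three-terms}.
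\end{proof}

On subspaces of small dimension, the formal identities of our scale almost factor through elementary spaces. To see this, we need a linear way of splitting vectors in a sum of two lattices.

\begin{lem}\label{lem:splitting}
Let $\|\cdot\|'$ and $\|\cdot\|''$ be $1$-unconditional norms on $\mathbb R^\Gamma$, where $\Gamma$ is finite, and put $\|x\|=\inf\{\|y\|'+\|z\|'':x=y+z\}$. For every subspace $V$ of dimension at most $d$, there is a set $\Omega\subset\Gamma$ such that
\[
\|x\chi_\Omega\|'\le4\cdot25^d\|x\|\qquad\text{and}\qquad\|x\chi_{\Gamma\setminus\Omega}\|''\le4\|x\|,\qquad x\in V.
\]
\end{lem}
\begin{proof}
Take a $\frac12$-net of the unit sphere of $V$ with $m\le5^d$ elements. Write each element as $v=y_v+z_v$ with $\|y_v\|'\le1$ and $\|z_v\|''\le1$. Put $y=\sum_v|y_v|$, $z=\sum_v|z_v|$ and $\Omega=\{z\le my\}$. On $\Omega$, we have $|v|\le(1+m)y$, so $\|v\chi_\Omega\|'\le2m^2$. Outside $\Omega$, we have $|v|\le|z_v|+z/m$, so $\|v\chi_{\Gamma\setminus\Omega}\|''\le2$. Passing from the net to the sphere at most doubles these bounds.
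\end{proof}

\subsection{The complemented subspaces}
We now choose new parameters, unrelated to those of Section~\ref{sec:HX}. Put $d_0=1$ and $\delta_0=\frac12$. For $j\in\N$, put $\theta_j=jd_{j-1}$, choose $0<\delta_j<\delta_{j-1}$ so small that
\begin{equation}\label{eq:delta}
4\cdot25^{d_{j-1}}\,\delta_j^{1/\theta_j}\le\delta_{j-1}/j,
\end{equation}
and put $N_j=\lceil\theta_j^4\delta_j^{-2}\rceil$ and $d_j=\theta_j^4N_j$. Let $(F^j_{t,k})$ be the scale with parameters $\theta_j$, $\delta_j$, $N_j$. Its spaces have dimension $d_j$. Let $u_j\colon F^j_{0,0}\to F^j_{1,0}$ be the formal identity, and let $F^j_\sigma$, $Z^j$ and $P^j$ be the objects associated with this scale in Section~\ref{sec:projection}. For an infinite set $M\subset\N$, we define
\[
G_M=\Bigl(\sum_{j\in M}P^jZ^j\Bigr)_{\ell^1}\ \subset\ \widetilde Z_M=\Bigl(\sum_{j\in M}Z^j\Bigr)_{\ell^1}.
\]
We let $P$, $R$ and $U$ act on $\widetilde Z_M$ coordinatewise.

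\begin{pro}\label{pro:invariant}
There is an absolute constant $c>0$ such that the following hold:
\begin{enumerate}[(i)]
\item If $j\in M$, then $u_j$ factors through $G_M$ with constant $1088$.
\item If $j\notin M$ and $u_j$ factors through $G_M$ with constant $K$, then $K\ge cj$.
\end{enumerate}
\end{pro}
\begin{proof}
Part (i) follows from Theorem~\ref{thm:projection}. To prove (ii), write $u_j=AB$ with $B\colon F^j_{0,0}\to G_M$, $\|B\|=1$ and $\|A\|\le K$. Since $PRU$ is the identity on $G_M$, we have
\[
u_j=A'UB,\qquad\text{where }A'=APR\text{ and }\|A'\|\le34\cdot1088\,K.
\]
For $k\in M$ and $\sigma\in\Sigma$, let $V_{k,\sigma}\subset F^k_\sigma$ be the space of the $(k,\sigma)$-components of the vectors $Bx$. It has dimension at most $d_j$.

We claim that for every triple $\tau=(k,\sigma,i)$, the formal identity $V_{k,\sigma}\to F^k_{\sigma i}$ can be written as $A_\tau B_\tau+T_\tau$. Here, $B_\tau$ maps into a finite $\ell^1$-sum $L_\tau$ of elementary spaces, $A_\tau$ maps $L_\tau$ to $F^k_{\sigma i}$, and
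\begin{equation}\label{eq:claim}
\|A_\tau\|\le1,\qquad\|B_\tau\|\le4d_{j-1},\qquad\|T_\tau\|\le\delta_j/j.
\end{equation}

\medskip\noindent\textit{Case 1: $k<j$.} The space $F^k_{\sigma i}$ has a $1$-unconditional basis and dimension $d_k\le d_{j-1}$. Hence, it is $d_{j-1}$-isomorphic to $L_\tau=\ell^1_{d_k}$, and we can take $T_\tau=0$.

\medskip\noindent\textit{Case 2: $k>j$ and $2^{|\sigma i|}\ge\theta_k$.} The $\theta_k^4$ outer weights of $F^k_{\sigma i}$ are at most $\theta_k^{-2}$. By~\eqref{eq:ell1}, this space is the $\ell^1$-sum of its rows, which are elementary. We take $L_\tau=F^k_{\sigma i}$ and $T_\tau=0$.

\medskip\noindent\textit{Case 3: $k>j$ and $2^{|\sigma i|}<\theta_k$.} By~\eqref{eq:time}, we have $t(\sigma i)-t(\sigma)>1/\theta_k$. Let $L_\tau$ be the independent sum of $\theta_k^4$ copies of $\ell^2_{N_k}$ with weights $2^{-|\sigma|}\theta_k^{-1}$. Denote its norm by $\|\cdot\|''$, and put
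\[
\|y\|'=2^{-|\sigma|}\theta_k^{-2}\delta_k^{t(\sigma)}\sum_p|y_p|.
\]
Then the norm of $F^k_\sigma$ is $\inf\{\|y\|'+\|z\|'':x=y+z\}$, while
\[
\|x\|_{F^k_{\sigma i}}\le\min\bigl(\delta_k^{1/\theta_k}\|x\|',\ \|x\|''\bigr).
\]
Let $\Omega$ be the set given by Lemma~\ref{lem:splitting} for $V_{k,\sigma}$. Put $T_\tau x=x\chi_\Omega$ and $B_\tau x=x-x\chi_\Omega$, and let $A_\tau$ be the formal identity. Then $\|B_\tau\|\le4$, and~\eqref{eq:delta} gives $\|T_\tau\|\le4\cdot25^{d_j}\delta_k^{1/\theta_k}\le\delta_j/j$. This proves the claim.

\medskip
Let $L$ be the $\ell^1$-sum of all spaces $L_\tau$, and define
\[
\widetilde Bx=\bigl(c_iB_\tau(Bx)_{k,\sigma}\bigr)_{\tau=(k,\sigma,i)}\in L.
\]
Let $\widetilde A\colon L\to F^j_{1,0}$ be the operator which applies $A_\tau$ to each summand, places the result in the component $(k,\sigma i)$ of $\widetilde Z_M$, and then applies $A'$. By~\eqref{eq:U}, \eqref{eq:claim} and $\sum_ic_i=32$, we have $u_j=\widetilde A\widetilde B+T$ with
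\[
\|\widetilde A\|\le\|A'\|,\qquad\|\widetilde B\|\le128\,d_{j-1},\qquad\|T\|\le32\|A'\|\delta_j/j.
\]
Now Lemma~\ref{lem:trace} and~\eqref{eq:trivial-trace} yield
\[
d_j=\tr u_j\le d_j\|A'\|\Bigl(\frac{7\cdot128\,d_{j-1}}{\theta_j}+\frac{32}j\Bigr)=\frac{928\,d_j\|A'\|}j.
\]
Hence, $\|A'\|\ge j/928$, which proves (ii).
\end{proof}

By combining Proposition~\ref{pro:invariant} with the embeddings from Section~\ref{sec:sums}, we obtain our final result.

\begin{thm}\label{thm:local}
For every infinite set $M\subset\N$, the following hold:
\begin{enumerate}[(i)]
\item $G_M$ is isomorphic to a subspace of $H^1_\omega$ which is complemented in $H^1$.
\item $G_M$ is isomorphic to the dual of a complemented subspace of $\VMO$.
\item $G_M^*$ is isomorphic to a complemented subspace of $\BMO$.
\end{enumerate}
If $M'\setminus M$ is infinite, then $G_{M'}^*$ is not isomorphic to a complemented subspace of $G_M^*$.
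\end{thm}
\begin{proof}
The space $\widetilde Z_M$ is an $\ell^1$-sum of countably many finite-dimensional $4$-represented spaces. By~\eqref{eq:ell1}, rescaling the summands turns it isometrically into their independent sum with weights $2^{-1},2^{-2},\dots$. By Proposition~\ref{pro:representation} and Remark~\ref{rem:complemented}, $\widetilde Z_M$ is isomorphic to a subspace of $H^1_\omega$ which is complemented in $H^1$. Likewise, its predual $(\sum_{j\in M}Z^j_*)_{c_0}$ is isomorphic to a complemented subspace of $\VMO$. Since $G_M=P\widetilde Z_M$, this proves (i) and (iii). By Theorem~\ref{thm:projection}~(iv), $P$ is the adjoint of a projection on this predual, which proves (ii).

Suppose that $G_{M'}^*$ is isomorphic to a complemented subspace of $G_M^*$. Then $G_{M'}^{**}$ is isomorphic to a complemented subspace of $G_M^{**}$. By Proposition~\ref{pro:invariant}~(i), the operators $u_j$, $j\in M'$, factor through $G_{M'}$, and hence through $G_{M'}^{**}$ and $G_M^{**}$, with uniformly bounded constants. By Remark~\ref{rem:local-reflexivity}, they also factor through $G_M$ with uniformly bounded constants. Proposition~\ref{pro:invariant}~(ii) now shows that $M'\setminus M$ is finite.
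\end{proof}

Let $M$ run through an almost disjoint family of infinite sets of cardinality $2^{\aleph_0}$. Then the spaces $G_M^*$ are pairwise non-isomorphic, and therefore so are the spaces $G_M$ and their preduals in $\VMO$. This completes the proof of Theorem~\ref{thm:main-1}.

\begin{thebibliography}{99}

\bibitem{Al} D.~J.~Aldous. Subspaces of $L^1$, via random measures. \emph{Trans. Amer. Math. Soc.}, 267:445--463, 1981.

\bibitem{BRS} J.~Bourgain, H.~P.~Rosenthal, and G.~Schechtman. An ordinal $L^p$-index for Banach spaces, with application to complemented subspaces of $L^p$. \emph{Ann. of Math. (2)}, 114:193--228, 1981.

\bibitem{Gh} G.~Ghawadrah. Non-isomorphic complemented subspaces of the reflexive Orlicz function spaces $L^\Phi[0,1]$. \emph{Proc. Amer. Math. Soc.}, 144:285--299, 2016.

\bibitem{JS} W.~B.~Johnson and G.~Schechtman. The number of closed ideals in $L(L_p)$. \emph{Acta Math.}, 227:103--113, 2021.

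\bibitem{KP} M.~I.~Kadec and A.~Pe{\l}czy\'nski. Bases, lacunary sequences and complemented subspaces in the spaces $L_p$. \emph{Studia Math.}, 21:161--176, 1962.

\bibitem{KMS} K.~Konstantos, P.~Motakis, and T.~Speckhofer. Bourgain-Rosenthal-Schechtman spaces in re\-arrange\-ment-invariant and Hardy spaces. arXiv:2610.13833, 2026.

\bibitem{KS} K.~Konstantos and T.~Speckhofer. Factorization in independent sums of Haar system Hardy spaces. arXiv:2507.18600, 2025.

\bibitem{LS} R.~Lechner and T.~Speckhofer. Factorization in Haar system Hardy spaces. \emph{Ark. Mat.}, 63, 2025.

\bibitem{LR} J.~Lindenstrauss and H.~P.~Rosenthal. The $\mathcal L_p$ spaces. \emph{Israel J. Math.}, 7:325--349, 1969.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri. \emph{Classical Banach Spaces II. Function Spaces}. Springer, 1979.

\bibitem{Ma} B.~Maurey. Isomorphismes entre espaces $H_1$. \emph{Acta Math.}, 145:79--120, 1980.

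\bibitem{Mu} P.~F.~X.~M\"uller. \emph{Isomorphisms between $H^1$ Spaces}. Monografie Matematyczne 66, Birkh\"auser, 2005.

\bibitem{MS} P.~F.~X.~M\"uller and G.~Schechtman. On complemented subspaces of $H^1$ and VMO. In \emph{Geometric Aspects of Functional Analysis (1987--88)}, Lecture Notes in Math. 1376, pages 113--125. Springer, 1989.

\bibitem{Ro} H.~P.~Rosenthal. On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. \emph{Israel J. Math.}, 8:273--303, 1970.

\bibitem{RW} M.~Rzeszut and M.~Wojciechowski. Independent sums of $H^1_n(\mathbb T)$ and $H^1_n(\delta)$. arXiv:1505.06511, 2015.

\bibitem{Sch} G.~Schechtman. Examples of $\mathcal L_p$ spaces ($1<p\ne2<\infty$). \emph{Israel J. Math.}, 22:138--147, 1975.

\bibitem{Wh} J.~M.~Whitehead. Projective modules and their trace ideals. \emph{Comm. Algebra}, 8:1873--1901, 1980.

\end{thebibliography}

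\end{document}
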